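\documentclass{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{dsfont}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}[lem]{Remark}

\newcommand\cC{{\mathcal C}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\Id{{\mathds{1}}}
\renewcommand{\div}{{\operatorname{div}\,}}

\begin{document}

\title[Globally coupled tent maps]{Globally coupled tent maps: failure of the law of large numbers at arbitrarily weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
I prove that the mean field of $N$ globally coupled tent maps keeps oscillating, as $N\to\infty$, under every absolutely continuous invariant measure. This holds for all but countably many slopes in $(\sqrt2,2)$ and for an open set of couplings accumulating at zero. The proof starts from a Lasota-Yorke inequality in BV whose contraction rate does not depend on the dimension.
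\end{abstract}
\maketitle

\section{introduction}\label{sec:intro}
In 1990 Kaneko \cite{Ka1} observed numerically that $N$ chaotic maps, each pulled towards the average of all, need not obey the law of large numbers: the variance of the average stays positive instead of decaying like $1/N$. The accepted explanation, see \cite{PK}, is that for $N=\infty$ the distribution of the sites evolves under a nonlinear transfer operator whose fixed point may be unstable. For tent maps, Ershov and Potapov \cite{EP} argued that this happens however weak the coupling is. The numerical and heuristic studies \cite{Ka2, NK, CM} describe windows of collective motion, of very small amplitude, attached to special slopes.

The rigorous theory, surveyed in \cite{Ta}, has not reached this phenomenon. For smooth expanding sites and weak coupling the fixed point is stable \cite{Ke2}. Nonlinear transfer operators with several fixed points are known \cite{BKZ, Se}, but an instability at $N=\infty$ does not by itself determine the invariant measures of the finite deterministic systems. Indeed in \cite{BKZ}, where the coupling is strong, these measures are shown to avoid the unstable state only after noise is added. I know of no earlier proof that the law of large numbers fails for weakly coupled tent maps.

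Here I give such a proof, for Kaneko's coupling and without noise. With probability tending to one the mean field oscillates with period two, and its amplitude is $e^{-(c+o(1))/\ve}$, where $\ve$ is the coupling and $c$ is explicit.

More precisely, a shift of size $u$ applied to all the sites is felt, undiminished, for about $\ln(1/|u|)$ steps. This is the lack of linear response found in \cite{Ba}, and it makes small oscillations grow. I then compare two probabilities, in the spirit of \cite{FW}. The system leaves the stationary state with probability at least $e^{-N^{3/10}}$, while it can return only through a fluctuation of probability at most $e^{-N^{2/5}}$.

Both bounds require control of the invariant measures in very high dimension, which I obtain by the method of Liverani \cite{Li}. One pulls back the test fields defining the BV norm, measures them in the sup norm, and removes their jumps by linear ramps, one coordinate line at a time. Only the discontinuities met by a single line matter, so the dimension plays no role. Variation bounds uniform in the number of sites go back to \cite{KK}, see also \cite{KL}. What I need is a version summed over the branches, as in the growth lemmas of \cite{Ch}. After discarding the trajectories that pass too close to the singularities, again as in \cite{Li}, it turns any absolutely continuous invariant measure into a mixture of product measures.

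\section{The class of maps}
Let $f_s(x)=1-s|x|$. For $s\in(\sqrt2,2)$ this map has the orbit of period two
\[
p(s)=\frac{1+s}{1+s^2}>0,\qquad q(s)=\frac{1-s}{1+s^2}<0 .
\]
Given $a\in(\sqrt2,2)$, $\ve\in(0,1)$ and $N\in\bN$, define a map $T$ of $[-1,1]^N$ and the mean field $m$ by
\[
(Tx)_i=(1-\ve)f_a(x_i)+\frac\ve N\sum_{j=1}^Nf_a(x_j),\qquad m(x)=\frac1N\sum_{j=1}^Nx_j .
\]
The conditions below involve a reference slope $\bar s$ and two constants $C_*,\ve_*>0$.
\begin{enumerate}[{\bf 1.}]\setcounter{enumi}{-1}
\item\label{c:0} $\bar s\in(\sqrt2,2)$ and $0$ is not a periodic point of $f_{\bar s}$.
\item\label{c:1} $s_0\in(\sqrt 2,2)$ and $f_{s_0}^\ell(0)=p(s_0)$ for some odd $\ell\in\bN$.
\item\label{c:2} $|s_0-\bar s|+\ve\ell<\ve_*$.
\item\label{c:3} $|(1-\ve)a-s_0|<e^{-C_*/\ve}$.
\end{enumerate}
\begin{rem}
Condition zero excludes only countably many slopes, all algebraic. Condition one says that the turning point falls on the orbit of period two, with the phase that makes the feedback positive. Condition two asks that this take much less than $1/\ve$ steps. Since each site feels the slope $(1-\ve)a$, condition three describes a window of parameters attached to $s_0$.
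\end{rem}
For $h\in L^1(\bR^N)$ set
\begin{equation}\label{eq:bv}
\|h\|_{BV}=\sup\Big\{\int h\,\div\vf\;:\;\vf\in\cC^1_0(\bR^N,\bR^N),\ |\vf_i|\le1\text{ for all }i\Big\}.
\end{equation}
Densities are always extended by zero outside their domain. In one dimension $Dh$ denotes the derivative of $h$ as a measure. I write a.c.i.m. for absolutely continuous invariant probability measure.

\begin{thmm}\label{thm:main}
Let $\bar s$ satisfy {\bf\ref{c:0}}. There exists $C_*>0$ and, for each $\delta>0$, there exists $\ve_*>0$ with the following property. If $a,\ve,s_0,\ell$ satisfy {\bf\ref{c:1}-\ref{c:3}}, then $T$ has an a.c.i.m. for every $N$, and there are $m_*\in\bR$ and $c\in[C_*^{-1},C_*]$ such that, for every choice of a.c.i.m. $\mu_N$,
\[
\lim_{N\to\infty}\mu_N\Big((m-m_*)(m\circ T-m_*)<0\ \text{ and }\ \big|\ve\ln|m-m_*|+c\big|\le\delta\Big)=1 .
\]
In particular the law of large numbers fails:
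\[
\liminf_{N\to\infty}\operatorname{Var}_{\mu_N}(m)\ge e^{-2(c+\delta)/\ve}>0 .
\]
Finally, for $a=\bar s$, conditions {\bf\ref{c:1}-\ref{c:3}} can be met for all $\ve$ in an open set that accumulates at zero.
\end{thmm}

\begin{rem}
The constant is $c=\ln s_0/(s_0r)$, with $r$ given by \eqref{eq:r}. The theorem does not require the a.c.i.m. to be unique. For uniqueness and mixing of finite systems of weakly coupled tent maps see \cite{Ke1}.
\end{rem}
\begin{rem}
The windows in {\bf\ref{c:3}} are exponentially narrow. I make no claim about Lebesgue typical small couplings, for which the heuristics of \cite{EP} also predict collective motion.
\end{rem}

\subsection{An example}
Let $s_0=1.8737\ldots$ be the root of $s^4-s^3-2s-2$ in $(\sqrt2,2)$. Then $f_{s_0}^3(0)=-p(s_0)$, hence $f^5_{s_0}(0)=p(s_0)$. With $\bar s=s_0$ and $a=s_0/(1-\ve)$ the theorem applies to {\em every} small $\ve>0$. Here $r\approx0.177$ and $c\approx 1.89$.

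\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
The existence of an a.c.i.m. is part of Lemma \ref{lem:cubes}, and the last assertion is Lemma \ref{lem:slopes}. The bound on the variance follows from the first limit: by invariance, $m-m_*$ takes each sign with probability tending to $\frac12$. So only the first limit has to be proved.

Set $s=(1-\ve)a$ and $\kappa=\ve a$. Let $\rho$ be the invariant density of $f_{s_0}$ and
\[
M=\int|y|\rho(y)\,dy,\qquad \chi_k=\int|f_{s_0}^{k-1}|\,D\rho .
\]
By Lemma \ref{lem:r} there is $r>0$ such that $\chi_k=(-1)^kr$ for all $k\ge\ell$. Multiply the coordinates by $\beta=1+\kappa M$. The phase space becomes $\Omega=[-\beta,\beta]^N$ and the map becomes
\begin{equation}\label{eq:map}
(Tx)_i=1+u(x)-s|x_i|,\qquad u(x)=\kappa\Big(M-\frac1N\sum_j|x_j|\Big).
\end{equation}
Write $u_n=u\circ T^n$, so that $|u_n|\le2\kappa$. The original mean field at time $n+1$ equals $m_*+u_n/(\ve\beta)$, where $m_*=1-aM/\beta$.

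It is convenient to measure sizes on a logarithmic scale. Let $A_\tau=s_0^{-\tau/(\kappa r)}$, and define the {\em depth} $\tau(y)$ of a number $y\ne0$ by $|y|=A_{\tau(y)}$. I must show that, with probability tending to one, the $u_n$ alternate in sign and have depth close to one.

Let $\tau_*\ge1$ be the constant of Lemma \ref{lem:escape} and $\vartheta<1$ the rate in Lemma \ref{lem:tent}. Both depend only on $\bar s$. Fix $L\ge\tau_*+4$ with $\vartheta^L\le2^{-\tau_*-4}$ and set
\[
W=\lceil L/(\kappa r)\rceil,\qquad R=\lceil\kappa^{-3/2}\rceil .
\]
For $C_*$ large enough we then have
\begin{equation}\label{eq:small}
\vartheta^W\le A_{\tau_*+4},\qquad|s-s_0|\le A_{\tau_*+4}.
\end{equation}
Let $P_u$ and $P^0_u$ be the transfer operators of $y\mapsto1+u-s|y|$ and $y\mapsto1+u-s_0|y|$. Along a given orbit, call a time $n\ge W$ {\em regular} if
\begin{equation}\label{eq:regular}
\Big|u_n-\kappa\Big(M-\int|y|\,P^0_{u_{n-1}}\cdots P^0_{u_{n-W}}\rho\Big)\Big|\le A_{\tau_*+3}.
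\end{equation}
Call a time $n\ge R$ a {\em peak} if $|u_n|\ge A_{\tau_*+1}$ and $|u_j|\le2|u_n|$ for all $j\in[n-R,n]$.

Let $\mu$ be an a.c.i.m., $N$ large and $n_*=\lceil(\ln N)^2\rceil$. Consider the sets
\[
\begin{split}
G_j&=\{|u_n|\le jA_{\tau_*+1}\text{ for all }n\le R\},\quad j=1,2,\\
X&=\{|u_n|>A_{\tau_*}\text{ for some }n\le n_*\}.
\end{split}
\]
I estimate $\mu(G_2\cap X)$ from both sides.

The map $T$ is $a$-Lipschitz in the sup norm, so a cube of side $N^{-2}$ that meets $G_1$ lies in $G_2$. By Lemma \ref{lem:escape}, $X$ occupies a fraction at least $e^{-N^{3/10}}$ of each such cube. Hence Lemma \ref{lem:cubes} gives
\begin{equation}\label{eq:lower}
\mu(G_2\cap X)\ge e^{-N^{3/10}}\big(\mu(G_1)-B/N\big).
\end{equation}

Next, suppose that an orbit visits $G_2\cap X$ at times $n$ and $n'>n+n_*$. The first time after $n$ at which $|u|>A_{\tau_*}$ is a peak. If all the times in $[n+W,n']$ were regular, Lemma \ref{lem:peak} would give $|u_{n'}|>A_{\tau_*+1/2}>2A_{\tau_*+1}$, which is false. Thus, up to any time $k$, the number of visits to $G_2\cap X$ is at most $(n_*+1)(1+Y_k)$, where $Y_k$ counts the irregular times in $[W,k]$. Integrate, divide by $k$ and let $k\to\infty$. By Lemma \ref{lem:regular},
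\begin{equation}\label{eq:upper}
\mu(G_2\cap X)\le(n_*+1)e^{-N^{2/5}} .
\end{equation}
Together, \eqref{eq:lower} and \eqref{eq:upper} give $\mu(G_1)\le2B/N$.

Consequently, with probability tending to one, the orbit avoids $G_1$ up to time $3\kappa^{-3}$ and all the times in $[W,3\kappa^{-3}]$ are regular. For such an orbit the numbers $b_k=\max\{|u_n|:kR\le n\le(k+1)R\}$ lie in $(A_{\tau_*+1},1]$ as long as $kR\le3\kappa^{-3}$. They cannot halve at every step, so $b_{k-1}\le2b_k$ for some $1\le k=\cO(\kappa^{-1})$. A time realizing $b_k$ is a peak, and it is smaller than $\kappa^{-3}$. By Lemma \ref{lem:peak}, for $n\in[2\kappa^{-3},3\kappa^{-3}]$ we have $u_nu_{n-1}<0$, and $\tau(u_n)$ is as close to one as we wish if $\ve_*$ is small. Since $\mu$ is invariant and $\ve\ln|u_n|=-\tau(u_n)\ln s_0/(ar)$, the theorem follows.
\end{proof}

\begin{rem}
From now on {\bf\ref{c:0}-\ref{c:3}} are assumed and $\ve_*$ is small. The symbol $C_\#$ denotes constants that depend only on $\bar s$, and not on $\tau_*$. Further dependences are shown as subscripts. A quantity is $o(1)$ if it tends to zero with $\ve_*$, uniformly in $N$, in the orbit and in the admitted parameters. The threshold implicit in ``$N$ large'' may depend on all the other parameters.
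\end{rem}

\section{Lasota-Yorke inequality}\label{sec:lasota}
The map \eqref{eq:map} is affine on each orthant $\Omega_w$, $w\in\{\pm1\}^N$. Let $\cL$ be its transfer operator and $\cL_wh=\cL(\Id_{\Omega_w}h)$. For a word $\underline w=(w_1,\dots,w_n)$ let $\cL_{\underline w}=\cL_{w_n}\cdots\cL_{w_1}$.

\begin{lem}\label{lem:ly}
There exist $\sigma<1$ and $B>0$, depending only on $\bar s$, such that for all $N,n\in\bN$ and all $h\in BV$ supported in $\Omega$,
\[
\begin{split}
&\sum_{\underline w}\|\cL_{\underline w}h\|_{L^1}=\|h\|_{L^1},\\
&\sum_{\underline w}\|\cL_{\underline w}h\|_{BV}\le\sqrt2\,\sigma^n\|h\|_{BV}+BN\|h\|_{L^1}.
\end{split}
\]
\end{lem}
\begin{proof}
The first line holds because the branches are injective. Since $s<2$, for the second I use a weight. Let $\omega:\bR\to[1,\sqrt2]$ be continuous, equal to $\sqrt2$ on $[-\frac14,\frac14]$ and to $1$ outside $(-\frac12,\frac12)$. Define $\|h\|_\omega$ as in \eqref{eq:bv}, with the constraint $|\vf_i(x)|\le\omega(x_i)$. Then $\|h\|_{BV}\le\|h\|_\omega\le\sqrt2\|h\|_{BV}$.

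Choose one such test field $\vf^w$ for each $w$, and set $\Theta=(DT)^{-1}\vf^w\circ T$ on $\Omega_w$. As $DT$ is constant on the orthants,
\begin{equation}\label{eq:dual}
\sum_w\int\cL_wh\,\div\vf^w=\int h\sum_i\partial_{x_i}\Theta_i ,
\end{equation}
with the derivatives taken pointwise. On $\Omega_w$ we have
\[
\Theta_i=-\frac{w_i}s\Big(\vf^w_i-\frac{\kappa}{aN}\sum_j\vf^w_j\Big)\circ T,
\quad\text{hence}\quad|\Theta_i(x)|\le\frac{\omega((Tx)_i)+\kappa}{s}.
\]
So $|\Theta_i|\le(\sqrt2+\kappa)/s$ everywhere. If $x\in[-2,2]^N$ and $|x_i|\le\frac18$, then $(Tx)_i>\frac12$ and $|\Theta_i(x)|\le(1+\kappa)/s$.

Along almost every line parallel to the $i$-th axis, $\Theta_i$ has a single jump. It occurs at $x_i=0$, and its size $j_i$ satisfies $|j_i|\le2(1+\kappa)/s\le2$. Following \cite{Li}, remove it with ramps:
\[
\widetilde\Theta_i=\Theta_i-\tfrac12\,j_i\operatorname{sign}(x_i)\max\{1-8|x_i|,0\}.
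\]
Now $\widetilde\Theta_i$ is Lipschitz in $x_i$, and $|\partial_{x_i}\widetilde\Theta_i-\partial_{x_i}\Theta_i|\le8$. Moreover $|\widetilde\Theta_i(x)|\le\sigma\omega(x_i)$ on $[-2,2]^N$, for any $\sigma\ge\sqrt2(1+\kappa)/s$. Such a $\sigma<1$ can be chosen depending only on $\bar s$. Integrating by parts along the lines,\footnote{ Do it first for mollifications of $h$, whose $\omega$-norms converge to $\|h\|_\omega$.} we see that \eqref{eq:dual} is at most $\sigma\|h\|_\omega+8N\|h\|_{L^1}$. The $\vf^w$ were chosen independently of each other, so
\[
\sum_w\|\cL_wh\|_\omega\le\sigma\|h\|_\omega+8N\|h\|_{L^1}.
\]
Iteration gives the Lemma, with any $B>8/(1-\sigma)$.
\end{proof}

For a cube $Q\subset\Omega$ with sides parallel to the axes, let $\pi_Q$ be the normalized Lebesgue measure on $Q$. It is a product measure.

\begin{lem}\label{lem:cubes}
The map $T$ has an a.c.i.m. Let $\mu$ be any a.c.i.m. and $\eta>0$. There are probability measures $\mu'$, arbitrarily close to $\mu$ in total variation, such that
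\[
\mu'\ge\sum_Qc_Q\pi_Q,\qquad c_Q\ge0,\qquad\sum_Qc_Q\ge1-BN\eta ,
\]
where the sums run over finitely many cubes of side $\eta$.
\end{lem}
\begin{proof}
Existence follows, as usual, from Lemma \ref{lem:ly} and the compactness of bounded sets of $BV$ in $L^1(\Omega)$.

Approximate the density of $\mu$ in $L^1$ by a probability density $\phi$ that is a finite positive combination of indicators of boxes. Let $\mu'$ have density $\cL^n\phi$. By invariance it is at least as close to $\mu$ as $\phi$ is. The branches are affine and their domains convex, so $\cL^n\phi=\sum_Kc_K\Id_K$ with $c_K>0$ and $K$ convex polytopes. By Lemma \ref{lem:ly}, $\sum_Kc_K\|\Id_K\|_{BV}\le BN$ for $n$ large.

Let $K_t=\{x:x+[-t,t]^N\subset K\}$. A facet of $K_t$ with unit normal $\nu$ moves with speed $\sum_i|\nu_i|$, so $-\frac d{dt}|K_t|=\|\Id_{K_t}\|_{BV}$. For a convex body this norm is twice the sum of the areas of its projections on the coordinate hyperplanes, so it is at most $\|\Id_K\|_{BV}$. Thus $|K\setminus K_\eta|\le\eta\|\Id_K\|_{BV}$. The cubes of a grid of side $\eta$ that are contained in $K$ cover $K_\eta$. Keep those, and discard the rest of $K$.
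\end{proof}

\section{Fluctuations of the mean field}\label{sec:fluct}
Let $\pi$ be a product of probability densities $\pi_1,\dots,\pi_N$, each supported in a subinterval of $[-\beta,\beta]$ of length $\eta\le1$. For $x\in\Omega$ define
\begin{equation}\label{eq:hn}
h_0=\frac1N\sum_i\pi_i,\qquad h_{n+1}=P_{u_n(x)}h_n .
\end{equation}

\begin{lem}\label{lem:conc}
Let $t\in(0,1)$ and $k\in\bN$. Outside a set of $\pi$-measure at most $\exp\big(C_\#k(k+\ln\frac1{t\eta})-Nt^2/C_\#\big)$ we have, for all $n\le k$,
\[
\Big|u_n-\kappa\Big(M-\int|y|h_n\Big)\Big|\le\kappa t\min\{1,\eta s^n\}.
\]
\end{lem}
\begin{proof}
For a fixed sequence $z\in[-2\kappa,2\kappa]^k$ let $F_n^z$ be the composition of the maps $y\mapsto1+z_j-s|y|$, $j=0,\dots,n-1$. The variables $|F_n^z(x_i)|$ are independent, and each takes values in an interval of length $\min\{2,\eta s^n\}$. By Hoeffding's inequality,
\[
\Big|\frac1N\sum_i|F_n^z(x_i)|-\int|F_n^z|h_0\Big|\le\frac t2\min\{1,\eta s^n\}
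\]
except with probability $2e^{-Nt^2/8}$. Changing $z$ by $\zeta$ in the sup norm changes $F_n^z$ by at most $C_\#s^n\zeta$. So a union bound over $n$ and over a net of mesh $t\eta s^{-k}/C_\#$ gives the same inequality, with $t$ in place of $t/2$, for all $z$ at once. Now take $z_j=u_j(x)$.
\end{proof}

\begin{lem}\label{lem:regular}
For $N$ large, every a.c.i.m. gives probability at most $e^{-N^{2/5}}$ to the event that a given time is not regular.
\end{lem}
\begin{proof}
By invariance it suffices to treat one time. Take
\[
\eta=e^{-2N^{2/5}},\qquad t=N^{-1/20},\qquad n=W+\lceil2\ln(1/\eta)/\ln\bar s\rceil ,
\]
and let $\pi=\pi_Q$ for a cube of side $\eta$. Since $\|h_0\|_{BV}\le2/\eta$, Lemma \ref{lem:tent}(i) with $\gamma=\frac12$ gives $\|h_{n-W}\|_{BV}\le C_\#$. By the other two parts of that Lemma and \eqref{eq:small},
\[
\|h_n-P^0_{u_{n-1}}\cdots P^0_{u_{n-W}}\rho\|_{L^1}\le C_\#\big(\vartheta^W+W|s-s_0|\big)=o(A_{\tau_*+3}).
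\]
So, by Lemma \ref{lem:conc}, $n$ is regular outside a set of $\pi_Q$-measure $\exp(C_\#N^{4/5}-N^{9/10}/C_\#)$. By Lemma \ref{lem:cubes}, passing to an a.c.i.m. adds at most $BN\eta$.
\end{proof}

\section{Persistence of the oscillations}\label{sec:persist}
This section is deterministic. Set $v_n=(-1)^nu_n$. At regular times $v_n$ nearly solves a linear equation with a positive kernel, whose memory depends on the amplitude.

\begin{lem}\label{lem:linear}
Let $n$ be regular. Suppose that $\max_{1\le k\le W}|v_{n-k}|\le A<1$ and $\tau(A)\le\tau_*+2$. Then, with $K=\lfloor\tau(A)/(\kappa r)\rfloor$,
\[
v_n=\kappa r\sum_{k=1}^Kv_{n-k}+o(A).
\]
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:response} with slope $s_0$, comparing the shifts $u_j$ with the zero shifts and starting from $\rho$. By \eqref{eq:regular},
\[
u_n=\kappa\sum_{k=1}^W\chi_{n,k}u_{n-k}+o(A),\qquad|\chi_{n,k}|\le C_\#,\qquad|\chi_{n,k}-\chi_k|\le C_\#s_0^kA .
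\]
Note that $K\le W$ and $s_0^{-1}\le s_0^KA\le1$. Hence the terms with $k\le K$ add up to $r\sum_{k\le K}(-1)^ku_{n-k}$, with an error at most $C_\#\ell A$.

Fix $\gamma\in(0,\frac14)$ and let $K'=\lceil(1+2\gamma)K\rceil$. The terms with $K<k\le K'$ contribute at most $C_\#(\gamma K+1)A$. For $k>K'$ the $k$-th term is, up to sign, the integral of $|y|$ against the image of $g=\rho(\cdot-u_{n-k})-\rho$ under $k-1$ transfer operators. Here
\[
\int g=0,\qquad\|g\|_{L^1}\le C_\#A,\qquad\|g\|_{BV}\le C_\# .
\]
Since $\bar s^{-(1-\gamma)K'}\le s_0^{-K}\le2A$, Lemma \ref{lem:tent}(i) shows that after $K'$ steps the BV norm is at most $C_\gamma A$. By Lemma \ref{lem:tent}(iii) it then decays exponentially, so these terms contribute at most $C_\gamma A$ in all.

The total error is thus at most $\kappa A(C_\#\ell+C_\#\gamma K+C_\gamma)+o(A)$. This is $o(A)$, because $\kappa\ell=o(1)$, $\kappa K\le(\tau_*+2)/r$ and $\gamma$ is arbitrary.
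\end{proof}

\begin{lem}\label{lem:peak}
Let $n_0$ be a peak and $n\ge n_0$. Suppose that all the times in $[n_0-R+W,n]$ are regular. Then $u_nu_{n-1}<0$ and
\[
\tfrac12<\tau(u_n)<\tau_+:=\max\{\tau(u_{n_0}),1\}+\tfrac12 .
\]
If moreover $n\ge n_0+\kappa^{-3}$, then $\tau(u_n)=1+o(1)$.
\end{lem}
\begin{proof}
I argue by compactness, along a sequence of parameters with $\ve_*\to0$, of orbits and of times, passing to subsequences when needed. Given times $n$ with $\tau(v_n)\to\tau\le\tau_*+\frac32$, consider the {\em profiles}
\[
t\mapsto v_{n+\lceil t/(\kappa r)\rceil}/v_n,\qquad t\le0 .
\]
Suppose that on each compact interval they are eventually uniformly bounded and involve only regular times. A bounded factor changes the depth by $o(1)$. So Lemma \ref{lem:linear} shows that the profiles satisfy
\begin{equation}\label{eq:delay}
v(t)=\int_0^\tau v(t-\sigma)\,d\sigma
\end{equation}
up to $o(1)$, locally uniformly. The right hand sides are locally equi-Lipschitz. Hence the profiles converge, locally uniformly, to a continuous solution of \eqref{eq:delay} on $(-\infty,0]$ with $v(0)=1$. Such solutions are described in Lemma \ref{lem:delay}, in terms of an exponent $\lambda(\tau)$ that has the sign of $\tau-1$.

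Call $n$ {\em coherent} if the $v_j$ with $j\in[n-W,n]$ have the same sign and their ratios are at most
\[
H=2\max\{e^{L|\lambda(\tau)|}:\tfrac12\le\tau\le\tau_*+2\}.
\]
At the peak $n_0$ the limit profile is bounded by $2$. So it is $e^{\lambda(\tau)t}$, with $\tau\ge1$. Therefore $\tau(v_{n_0})\ge1-o(1)$, and all the times in $[n_0-R',n_0]$ are coherent for some $R'\le R/2$ with $\kappa R'\to\infty$.

I claim that every later time $n$ in the stated range is coherent and has $\frac12<\tau(v_n)<\tau_+$. If not, let $n$ be the first time at which this fails. Lemma \ref{lem:linear}, applied at $n-1$ and at $n$ with $A=H|v_{n-1}|$, gives $v_n=(1+o(1))v_{n-1}$. By the coherence of the earlier times, the limit profile at $n$ exists, is positive, and has bounded ratios on intervals of length $\tau$. So it is again $e^{\lambda(\tau)t}$, and $n$ is coherent.

Thus it is the depth that has left $(\frac12,\tau_+)$. It changes by $o(1)$ in $W$ steps, so $n-W\ge n_0$. Moreover $v_n/v_{n-W}\to e^{L\lambda(\tau)}$. If the exit is at $\frac12$, then $\lambda(\tau)<0$ although $|v_n|>|v_{n-W}|$. If it is at $\tau_+$, then $\lambda(\tau)>0$ although $|v_n|<|v_{n-W}|$. Both are impossible, and the claim is proved.

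The same limit now applies at every $n\ge n_0$ in the range, and it yields
\[
\tau(v_n)-\tau(v_{n-W})=-\frac{\kappa rL}{\ln s_0}\big(\lambda(\tau(v_n))+o(1)\big).
\]
Since $\lambda$ is continuous and has the sign of $\tau-1$, the depth enters any given neighborhood of one within $\cO(\kappa^{-1})$ blocks of $W$ steps, and then stays there. This takes $\cO(\kappa^{-2})$ steps.
\end{proof}

\section{Escape from the stationary state}\label{sec:escape}
It remains to show that the finite system cannot hide the instability. I perturb the uniform measure on a cube slightly, keeping it a product. The perturbation is at first invisible to the mean field, and then excites the unstable mode.

\begin{lem}\label{lem:escape}
There exists $\tau_*\ge1$, depending only on $\bar s$, such that for $N$ large and for every cube $Q\subset\Omega$ of side $\eta=N^{-2}$ we have $\pi_Q(X)\ge e^{-N^{3/10}}$.
\end{lem}
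\begin{proof}
Let $\theta=\bar s^{-0.999}$, $n_0=\lceil\ln\eta/\ln\theta\rceil$ and $n_1=n_0+W$. Since $a=\bar s+o(1)$, for $N$ large
\begin{equation}\label{eq:n1}
(a\theta)^{n_1}\le N^{1/100},\qquad\eta a^{n_1}\le N^{1/100}.
\end{equation}
Let $\pi_i$ be the factors of $\pi=\pi_Q$, and $h_0$ their average. Define a deterministic evolution by $\bar h_0=h_0$ and
\[
\bar u_n=\kappa\Big(M-\int|y|\bar h_n\Big),\qquad\bar h_{n+1}=P_{\bar u_n}\bar h_n .
\]
Let $F$ be the composition of the maps $y\mapsto1+\bar u_n-s|y|$, $n=0,\dots,n_1-1$.

\smallskip
{\em The perturbation.} Cut the support of each $\pi_i$ into the intervals of monotonicity of $F$, which I call branches. Each branch contributes to $\bar h_{n_1}$ the constant $(N\eta s^{n_1})^{-1}$ on its image. Call this constant its weight. By Lemma \ref{lem:tent}(i), the sum of all the weights is at most a constant $C_1$ depending only on $\bar s$. So the images shorter than $1/(2C_1)$ carry at most half of the mass.

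Divide the interval $I$ of Appendix \ref{sec:tent} into equal intervals of length at most $1/(4C_1)$. Each of the remaining images contains one of them. Hence there is an interval $J$, in this fixed finite family, such that the branches whose images contain $J$ have total weight $b\in[C_\#^{-1},C_1]$.

Let $\psi=\psi_J$ be the function of Lemma \ref{lem:psi}. Set $g_i=\psi\circ F$ on those branches of $\pi_i$ whose images contain $J$, and $g_i=0$ elsewhere. Define
\[
\pi'_i=(1+\alpha g_i)\pi_i,\qquad\alpha=N^{-2/5}.
\]
Since $\int\psi=0$, these are probability densities. Let $\pi'$ be their product and $h'_0$ their average. Each $\pi_i$ has at most $C_\#\eta s^{n_1}$ perturbed branches, so $\|h_0'\|_{BV}\le C_\#/\eta$ by \eqref{eq:n1}.

Let $\bar h'_n$ be the image of $h'_0$ under $P_{\bar u_{n-1}}\cdots P_{\bar u_0}$. For $n<n_1$ the modulus of the $n$-th iterate is affine on each branch, and $\psi$ is orthogonal to affine functions. Therefore
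\begin{equation}\label{eq:invisible}
\int|y|\bar h'_n=\int|y|\bar h_n\quad(n<n_1),\qquad\bar h'_{n_1}=\bar h_{n_1}+\alpha b\psi .
\end{equation}

By the Cauchy-Schwarz inequality,
\[
\pi'(X)^2\le\pi(X)\prod_i\int(1+\alpha g_i)^2\pi_i\le\pi(X)e^{C_\#N^{1/5}} .
\]
So it suffices to prove that $\pi(X)\ge\frac12$ or $\pi'(X)\ge\frac12$. Suppose not. Apply Lemma \ref{lem:conc} to both measures, with $k=n_*$ and $t=N^{-0.49}$. Its exceptional sets have measure tending to zero. So there are points $x,x'\notin X$ that satisfy its conclusion for $\pi$ and $\pi'$ respectively. Let $u_n,h_n$ and $u'_n,h'_n$ be the corresponding sequences, as in \eqref{eq:hn}. I will derive a contradiction.

\smallskip
{\em Before time $n_1$.} For $n<n_1$ the numbers $e_n=|u_n-\bar u_n|$ satisfy
\[
e_n\le\kappa t\eta s^n+\kappa\sum_{j<n}s^{n-1-j}e_j .
\]
Since $s+\kappa=a$, induction gives $e_n\le t\eta a^n$. Telescoping, and using Lemma \ref{lem:tent} and \eqref{eq:n1}, we get
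\[
\|h_{n_1}-\bar h_{n_1}\|_{L^1}\le C_\#\sum_{j<n_1}t\eta a^j(\theta^j\eta^{-1}+1)\le N^{-0.47}.
\]
By the first part of \eqref{eq:invisible}, the same argument applies to the primed quantities. Hence
\begin{equation}\label{eq:kick}
\|h'_{n_1}-h_{n_1}-\alpha b\psi\|_{L^1}\le2N^{-0.47}.
\end{equation}

\smallskip
{\em After time $n_1$.} For $n\ge n_0$ we have $\|h_n\|_{BV}\le C_\#$. Since $x\notin X$, Lemma \ref{lem:tent} and \eqref{eq:small} give $\|h_n-\rho\|_{L^1}\le C_\#WA_{\tau_*}$ for $n_1\le n\le n_*$.

Set $k_*=n_*-n_1$ and $d_k=(-1)^k(u'_{n_1+k}-u_{n_1+k})$ for $0\le k\le k_*$. By Lemmas \ref{lem:conc} and \ref{lem:response} and by \eqref{eq:kick},
\begin{equation}\label{eq:d}
d_k=\kappa r\sum_{i<k}d_i+E_k+F_k ,
\end{equation}
where
\[
\begin{split}
E_k&=\kappa\sum_{j=1}^k\big((-1)^j\chi_{n_1+k,j}-r\big)d_{k-j},\\
F_k&=-\kappa\alpha b\,(-1)^k\int|y|\,P_{u'_{n_1+k-1}}\cdots P_{u'_{n_1}}\psi+\cO(N^{-0.47}).
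\end{split}
\]
The coefficients $(-1)^j\chi_{n_1+k,j}-r$ are all bounded by $C_\#$. For $\ell\le j\le\tau_*/(2\kappa r)$ they are bounded by $C_\#s_0^jWA_{\tau_*}\le C_\#WA_{\tau_*}^{1/2}=o(1)$. For $k>k_*$ put $d_k=E_k=0$ and define $F_k$ by \eqref{eq:d}, so that $|F_k|\le k_*+1$.

Let $z_0=(1+\kappa r)^{-1}$ and $z_1=(1+\kappa r/2)^{-1}$, and use the norm $\|d\|=\sum_kz_1^k|d_k|$ on sequences. The bounds on the coefficients give
\begin{equation}\label{eq:E}
\|E\|\le\mathfrak e\|d\|,\qquad\mathfrak e=C_\#e^{-\tau_*/5}+o(1).
\end{equation}
The partial sums $S_k=\sum_{i<k}d_i$ are bounded and satisfy $S_{k+1}=z_0^{-1}S_k+E_k+F_k$, with $S_0=0$. Therefore
\begin{equation}\label{eq:constraint}
\sum_{i\ge0}z_0^i(E_i+F_i)=0,\qquad S_k=-\sum_{i\ge k}z_0^{i+1-k}(E_i+F_i).
\end{equation}
The second identity gives $\kappa r\|S\|\le3\|E+F\|$, so $\|d\|\le4\|E+F\|$. If $\mathfrak e\le\frac18$, then \eqref{eq:E} yields $\|E\|\le8\mathfrak e\|F\|$. The first identity now implies
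\begin{equation}\label{eq:contra}
\Big|\sum_kz_0^kF_k\Big|\le8\mathfrak e\|F\| .
\end{equation}

For $N$ large, the terms $\cO(N^{-0.47})$ and the terms with $k>k_*$ are negligible compared with $\kappa\alpha b$. By Lemma \ref{lem:tent}(iii), the integrals in $F_k$ are at most $C_\#\vartheta^k$. For each fixed $k$ they converge, as $\ve_*\to0$, to the ones in Lemma \ref{lem:psi}. Hence
\[
\|F\|\le C_\#\kappa\alpha b,\qquad\Big|\sum_kz_0^kF_k\Big|\ge\Big(\frac2{1+\bar s^2}-o(1)\Big)\kappa\alpha b .
\]
This contradicts \eqref{eq:contra}, provided $\tau_*$ is large in terms of $\bar s$ and $\ve_*$ is small.
\end{proof}

\appendix
\section{Tent maps}\label{sec:tent}
Fix $\varrho$ with $1<\varrho<\min\{2,(\bar s-1)^{-1}\}$, and let $I=[-\varrho,\varrho]$. If $|u|+|s-\bar s|$ is small, then $y\mapsto1+u-s|y|$ maps $I$ into itself. All the functions below are supported in $I$.

I use the following classical facts, valid for slopes in $(\sqrt2,2)$, see \cite{Bo, ITN}. The map $f_s$ has a unique a.c.i.m., which is exact and has a BV density. This density is a step function, with jumps on the forward orbit of $f_s(0)$, when that orbit is finite. Every nontrivial interval in $I$ is mapped over the core $[1-s,1]$ by all large iterates of $f_s$.

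Let $P^n$ denote the transfer operator of any composition of $n$ maps $y\mapsto1+u_j-s|y|$. Write $P^n=\sum_wP_w$, with one term for each interval of monotonicity. Estimates of the following kind are standard, see \cite{CR}.

\begin{lem}\label{lem:tent}
If $\sup_j|u_j|+|s-\bar s|$ is small enough, depending on $\gamma$ in {\rm(i)}, then:
\begin{enumerate}[\rm(i)]
\item for $\gamma\in(0,1)$, $\sum_w\|P_wh\|_{BV}\le C_\gamma\big(\bar s^{-(1-\gamma)n}\|h\|_{BV}+\|h\|_{L^1}\big)$;
\item the images of $h$ under the one step operators with parameters $(u,s)$ and $(u',s')$ differ in $L^1$ by at most $C_\#(|u-u'|+|s-s'|)\|h\|_{BV}$;
\item there is $\vartheta<1$ such that $\|P^nh\|_{BV}\le C_\#\vartheta^n\|h\|_{BV}$ whenever $\int h=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $k$ with $2\bar s^{-k}<\bar s^{-(1-\gamma)k}$. Since $0$ is not periodic for $f_{\bar s}$, the turning points of all nearby compositions of $n\le k$ maps are uniformly separated. Placing two short ramps at each of them, as in Lemma \ref{lem:ly} with $\omega=1$, gives $\sum_w\|P_wh\|_{BV}\le2s^{-n}\|h\|_{BV}+C_k\|h\|_{L^1}$. Iteration gives (i).

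Statement (ii) holds because the two images differ by an affine change of variable close to the identity.

Finally, by exactness and compactness, the iterates of the operator of $f_{\bar s}$ tend to zero in $L^1$, uniformly on $\{\int h=0,\ \|h\|_{BV}\le1\}$. By (i) and (ii), $\|P^nh\|_{L^1}$ is as small as we wish on this set, for a large fixed $n$ and all nearby compositions. Then (i) gives $\|P^{2n}h\|_{BV}\le\frac12\|h\|_{BV}$, which implies (iii).
\end{proof}

\begin{lem}\label{lem:r}
We have $\|\rho\|_{BV}\le C_\#$ and $|\chi_k|\le C_\#$. For $k\ge\ell$ we have $\chi_k=(-1)^kr$, where
\begin{equation}\label{eq:r}
r=\frac{4\rho(0)}{s_0(1+s_0^2)}\sum_{i\ge0}\frac1{(f_{s_0}^{2i})'(1)}\in[C_\#^{-1},C_\#].
\end{equation}
\end{lem}
\begin{proof}
The first two bounds follow from Lemma \ref{lem:tent}(i). Let $c_j=f_{s_0}^j(0)$. By {\bf\ref{c:1}}, $c_j\ne0$ for $j\ge1$, so $\rho$ is continuous at $0$. Differentiating $P_0^0\rho=\rho$ and iterating, we find
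\[
D\rho=\sum_{j\ge1}J_j\delta_{c_j},\qquad J_j=-\frac{2\rho(0)}{s_0\,(f_{s_0}^{j-1})'(1)} .
\]
Since $\int\rho=1$, this forces $\rho(0)\ge C_\#^{-1}$. Also $\sum_jJ_j=0$ and $\chi_k=\sum_jJ_j|c_{j+k-1}|$. For $i\ge\ell$ the point $c_i$ is $p(s_0)$ if $i$ is odd and $q(s_0)$ if $i$ is even. Hence, for $k\ge\ell$,
\[
\chi_k=-(-1)^k\big(p(s_0)-|q(s_0)|\big)\sum_{j\text{ odd}}J_j .
\]
As $p(s_0)-|q(s_0)|=2/(1+s_0^2)$, this is \eqref{eq:r}. The series there is at least $1-(s_0^2-1)^{-1}$, which is positive because $s_0>\sqrt2$.
\end{proof}

\begin{lem}\label{lem:response}
Let $u_j,u_j'$, for $n-K\le j<n$, be two sequences of small shifts, and let $h_{j+1}=P_{u_j}h_j$ be probability densities with $\|h_j\|_{BV}\le C_\#$. Then
\[
\int|y|\big(h_n-P_{u'_{n-1}}\cdots P_{u'_{n-K}}h_{n-K}\big)=\sum_{k=1}^K\chi_{n,k}(u'_{n-k}-u_{n-k}),
\]
where $|\chi_{n,k}|\le C_\#$. If all the $|u_j|$, $|u'_j|$ and $|s-s_0|$ are at most $A$, then
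\[
|\chi_{n,k}-\chi_k|\le C_\#\max\{s,s_0\}^k\big(A+\|h_{n-k+1}-\rho\|_{L^1}\big).
\]
\end{lem}
\begin{proof}
Telescope the difference. Let $\Delta=u'_{n-k}-u_{n-k}$ and $h=h_{n-k+1}$, and let $\Phi$ be the composition of the last $k-1$ primed maps. The $k$-th term is
\[
\int|\Phi(y)|\big(h(y)-h(y-\Delta)\big)dy=\Delta\int_0^1d\sigma\int|\Phi(y+\sigma\Delta)|\,Dh(dy).
\]
The double integral is $\chi_{n,k}$, and the first bound is immediate. For the second, note that $|\Phi(y+\sigma\Delta)-f_{s_0}^{k-1}(y)|\le C_\#\max\{s,s_0\}^kA$. Then integrate $\int|f_{s_0}^{k-1}|\,D(h-\rho)$ by parts.
\end{proof}

\begin{lem}\label{lem:psi}
Let $\bar P$ be the transfer operator of $f_{\bar s}$. Every nontrivial interval $J\subset I$ supports a step function $\psi_J$ such that $\int\psi_J=\int y\,\psi_J=0$ and
\[
\Big|\sum_{k\ge0}(-1)^k\int|y|\,\bar P^k\psi_J\Big|=\frac2{1+\bar s^2}.
\]
\end{lem}
\begin{proof}
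Some $f_{\bar s}^n$ maps $J$ over the core, so $f^n_{\bar s}-p(\bar s)$ changes sign at an interior point $y_0$ of $J$. This point is not a local extremum, so $f^k_{\bar s}(y_0)\ne0$ for $k<n$. Let $\phi_\zeta$ be the uniform probability density on $[y_0-\zeta,y_0+\zeta]$. Take $\psi_J=\phi_\zeta-\phi_{\bar s^2\zeta}$ with $\zeta$ small.

The terms with $k<n$ vanish, since $|f^k_{\bar s}|$ is affine near $y_0$. Moreover $\bar P^n\psi_J=\phi-\bar P^2\phi$, where $\phi$ is uniform on a short interval centered at $p(\bar s)$. Thus the series telescopes. Since $\int|y|\bar P^k\phi$ converges, the sum is $\pm\int|y|(\phi-\bar P\phi)=\pm(p(\bar s)-|q(\bar s)|)$.
\end{proof}

The last fact uses the growth of the parameter derivative of the orbit of the turning point, as in \cite{BM}.

\begin{lem}\label{lem:slopes}
For each small $\zeta>0$ there is $s_0\in[\bar s-2\zeta,\bar s-\zeta]$ satisfying {\bf\ref{c:1}} with $\ell\le C_\#\ln(1/\zeta)$. Hence, for $a=\bar s$ and $\zeta$ small, {\bf\ref{c:1}-\ref{c:3}} hold for all $\ve$ in a neighborhood of $1-s_0/\bar s$.
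\end{lem}
\begin{proof}
By {\bf\ref{c:0}}, each $c_n(s)=f_s^n(0)$ is a polynomial near $\bar s$, and $|c_{n+1}'|\ge\bar s|c'_n|-1$ at $\bar s$. We have $|c_n'(\bar s)|>(\bar s-1)^{-1}$ for $n=3$ or $n=5$.\footnote{ If $s>\frac32$, use $|c_3'|=2s-1$. If $\sqrt2<s\le\frac32$, then $c_3,c_4>0$ and $|c_5'|=4s^3-3s^2-2s+1>3$.} So $|c_n'(\bar s)|\to\infty$.

Let $U_n=c_n([\bar s-2\zeta,\bar s-\zeta])$. An interval shorter than $\frac12$ contains at most one turning point of $f_{\bar s}^2$. Therefore
\[
|U_{n+2}|\ge\tfrac12\bar s^2|U_n|-C_\#\zeta\qquad\text{if }|U_n|<\tfrac12 .
\]
Start from a fixed $n$ with $|c'_n(\bar s)|$ large. For $\zeta$ small the lengths then grow geometrically, so $|U_n|\ge\frac12$ for some $n\le C_\#\ln(1/\zeta)$.

There is $k_0$, depending only on $\bar s$, such that $f^k_{\bar s}(U_n)$ contains the core for $k\in\{k_0,k_0+1\}$. Choose $k$ so that $\ell=n+k$ is odd. We have $|c_\ell(s)-f_{\bar s}^k(c_n(s))|\le C_\#\zeta$, and $p(\bar s)$ is interior to the core. Hence $c_\ell(s)-p(s)$ changes sign on $[\bar s-2\zeta,\bar s-\zeta]$. The last assertion follows because $\zeta\ln(1/\zeta)\to0$.
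\end{proof}

\section{A delay equation}\label{sec:delay}
For $\tau>0$ let $\lambda=\lambda(\tau)$ be the real root of
\begin{equation}\label{eq:char}
\int_0^\tau e^{-z\sigma}d\sigma=1 .
\end{equation}
It is continuous in $\tau$ and has the sign of $\tau-1$.

\begin{lem}\label{lem:delay}
Let $\tau\ge0$ and let $v$ be a continuous solution of \eqref{eq:delay} on $(-\infty,0]$ with $v(0)=1$. If $v$ is bounded, then $\tau\ge1$ and $v(t)=e^{\lambda t}$. If $v$ is positive and its ratios on intervals of length $\tau$ are uniformly bounded, then also $v(t)=e^{\lambda t}$.
\end{lem}
\begin{proof}
Clearly $\tau>0$. The root $\lambda$ of \eqref{eq:char} is simple. All the other roots have smaller real part, and each right half plane contains finitely many.

If $\tau>1$, then $\lambda$ is the only root with $\operatorname{Re}z\ge0$. Indeed, for such a root $z\ne0$, and $\zeta=\tau(1-z)=\tau e^{-z\tau}$ satisfies $|\zeta|\le\tau$ and $\zeta e^{-\zeta}=\tau e^{-\tau}$. If $|\zeta|\ge1$, then
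\[
|\zeta e^{-\zeta}|\ge|\zeta|e^{-|\zeta|}\ge\tau e^{-\tau},
\]
and equality forces $\zeta=\tau$, that is $z=0$. In the unit disc the equation $\zeta=\tau e^{-\tau}e^\zeta$ has exactly one solution, by Rouch\'e's Theorem.

So, for every $\tau$, there is $\lambda'<\min\{\lambda,0\}$ such that $\lambda$ is the only root with $\operatorname{Re}z\ge\lambda'$. The asymptotic expansion for linear renewal equations, see \cite[Chapter I]{DGVW}, then states that for $t_0\le t\le0$
\[
\big|v(t)-c(t_0)e^{\lambda(t-t_0)}\big|\le C_\tau e^{\lambda'(t-t_0)}\max_{[t_0-\tau,t_0]}|v| .
\]
Here $c(t_0)$ is the integral of $v(t_0-\cdot)$ against a fixed positive kernel on $(0,\tau)$.

If $v$ is bounded, then $\sup|v|\le\tau\sup|v|$ gives $\tau\ge1$, and the error above tends to zero as $t_0\to-\infty$. In the positive case $c(t_0)$ is comparable to the maximum on the right, so the relative error tends to zero. In both cases $v(t)=v(0)e^{\lambda t}$.
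\end{proof}

\end{document}
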